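# Supervaluational truth and Kripke–Feferman truth define each other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dopico and Hayashi introduced the theory VFM for Kripke's construction with maximally consistent supervaluations, and proved that it has the same arithmetical theorems as the Kripke–Feferman theory KF. They asked whether VFM defines the truth predicate of KF, and whether its upper bound follows from a direct interpretation. We answer both questions positively: each theory defines the truth predicate of the other. The definitions can even be made mutually inverse, so the theories are synonymous. Their analyses of VFW and of the schematic extension of VFM also strengthen to synonymies. Finally, we give a version of T-Out that is sound for the maximally consistent scheme and raises VFM exactly to $\mathrm{ID}_1$.

## 1 Introduction

Kripke's construction of a partial truth predicate [11] can be carried out with several evaluation schemes. The Strong Kleene scheme leads to the compositional theory KF, whose ordinal is $\varphi_{\varepsilon_0}0$ [5]. The supervaluational schemes give up compositionality in order to make all classical validities true. For the scheme based on consistent extensions, Cantini [2] obtained the theory VF, which is as strong as $\mathrm{ID}_1$.

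Dopico and Hayashi [3] treated the scheme MC, based on maximally consistent extensions. Their main theorem is that the corresponding theory VFM has the same arithmetical consequences as KF. They also showed that a variant VFW has ordinal $\varphi_{\varphi_20}0$, and that the schematic extension $\mathrm{VFM}^*$ has ordinal $\Gamma_0$. Subsequent work by Dopico, Nicolai and Stern [4] studies related schemes of lower complexity.

The analysis of VFM does not relate the two truth predicates. Its lower bound defines the levels of ramified truth, and its upper bound is a cut-elimination argument. Open problem 3 of [3] accordingly asks whether VFM defines the truth predicate of KF in the sense of Fujimoto [9]. Open problem 4 asks for a direct interpretation of VFM in a known theory. Open problem 1 asks whether a natural theory with an internal or external completeness axiom can exceed $\varphi_{\varepsilon_0}0$, or even $\Gamma_0$.

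We prove the following.

- VFM and KF define each other's truth predicates (Theorems 1 and 2). This settles Open problems 3 and 4. The first direction needs only a small part of VFM, and the second holds for an extension of it.
- VFM and KF are synonymous, by translations that leave arithmetic fixed (Theorem 3).
- VFW is synonymous with $\mathrm{KF}+\mathrm{TI}({<}\varphi_20)$, and $\mathrm{VFM}^*$ with $\mathrm{KF}^*$ (Theorems 4 and 5).
- Adding to VFM the schema "what is true holds in every maximally consistent extension" gives a theory that is sound for MC and mutually definable with $\mathrm{ID}_1$ (Theorem 6). We offer this as a positive answer to both parts of Open problem 1.

The main tool, Lemma 4, extracts fixed points from any consistent class that is merely closed under the Strong Kleene clauses. It combines Moschovakis's stage comparison relations [13] with the chain argument of the Bourbaki–Witt theorem. Its closest precedents are Sato's use of stage comparison in fixed-point theories [16] and Avigad's construction of fixed points from ill-founded hierarchies [1].

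## 2 Preliminaries

### 2.1 Notational preliminaries

We follow [3, 10]. The arithmetical language $\mathcal L_{\mathbb N}$ has function symbols for the usual syntactic operations, and $\mathcal L_{\mathrm{Tr}}$ adds the predicate Tr. PAT is PA with induction for $\mathcal L_{\mathrm{Tr}}$. Its axioms include the closures of the logical axioms, so that modus ponens is the only rule. $\mathrm{TI}({<}\alpha)$ is transfinite induction up to each $\beta<\alpha$, for all $\mathcal L_{\mathrm{Tr}}$-formulae.

Expressions are identified with their codes. We write $t^\circ$ for the value of a closed term, $\dot\neg x$ for the negation of $x$, and $e(n)$ for the result of substituting the numeral $\bar n$ into the formula $e$. The last two operations are given by terms.

A *class* is a formula with a distinguished variable, possibly with parameters. For a class $X$, the formula $B[X]$ results from $B$ by replacing each subformula $\mathrm{Tr}(t)$ with $t\in X$. Terms, and hence quotations, are unchanged.

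A theory $S$ *defines* $U$ if there is a parameter-free class $\theta$ such that $S\vdash B[\theta]$ whenever $U\vdash B$. Suppose also that $U$ defines $S$ by $\eta$. The theories are *synonymous* if $\theta,\eta$ can be chosen so that
$$S\vdash\eta[\theta]=\mathrm{Tr}\qquad\text{and}\qquad U\vdash\theta[\eta]=\mathrm{Tr}.$$
See Nicolai [14] for this notion in the setting of truth. For theories with several predicates we use one formula for each. All our theories have full induction, so translated induction axioms never need checking.

A *positive operator* is an arithmetical formula $A(x,X)$ in negation normal form in which $X$ occurs only positively. Number parameters are allowed. We put $A(X)=\{x:A(x,X)\}$. The theory $\mathrm{ID}_1$ has a predicate $I_A$ for each parameter-free $A$, with the axiom $A(I_A)\subseteq I_A$ and the schema $A(Y)\subseteq Y\to I_A\subseteq Y$.

*Consistent* means consistent in first-order logic. We use three sentences of increasing strength.

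- Cons: Tr holds only of sentences, and never of both $x$ and $\dot\neg x$.
- Max: Cons holds, and for each sentence $x$, either $\mathrm{Tr}(x)$ or $\mathrm{Tr}(\dot\neg x)$.
- MCX: Max holds, and Tr is consistent.

The Lindenbaum construction assigns to $X$ a class $\mathrm{Lind}(X)$, arithmetical in $X$. PAT proves that if $X$ is a consistent class of sentences, then $X\subseteq\mathrm{Lind}(X)$ and $\mathrm{MCX}[\mathrm{Lind}(X)]$.

### 2.2 The theories

An *MC fixed point* is a consistent set $X$ whose members are exactly the sentences true in $(\mathbb N,M)$ for every maximally consistent $M\supseteq X$. Maximal consistency can be read as MCX or, as in [4], as Max. Our results cover both readings.

**Definition 1** ([3]). VFM is PAT together with the following axioms.

- (VF1) $\mathrm{Tr}(s\mathbin{\dot=}t)\leftrightarrow s^\circ=t^\circ$ and $\mathrm{Tr}(s\mathbin{\dot\ne}t)\leftrightarrow s^\circ\ne t^\circ$
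- (VF2) $\mathrm{Ax}_{\mathrm{PAT}}(x)\to\mathrm{Tr}(x)$
- (VF3) $\forall n\,\mathrm{Tr}(x(n))\to\mathrm{Tr}(\dot\forall v\,x)$
- (VF4) $\mathrm{Tr}(x)\leftrightarrow\mathrm{Tr}\ulcorner\mathrm{Tr}(\dot x)\urcorner$
- (VF5) $\mathrm{Tr}\ulcorner\neg\mathrm{Tr}(\dot x)\urcorner\leftrightarrow\mathrm{Tr}(\dot\neg x)$
- (VF6) $\mathrm{Tr}(x\mathbin{\dot\to}y)\to(\mathrm{Tr}(x)\to\mathrm{Tr}(y))$
- (VF7) $\mathrm{Tr}\ulcorner\neg\mathrm{Tr}(\dot x)\leftrightarrow\mathrm{Tr}(\dot\neg\dot x)\urcorner$
- (VF8) $\mathrm{Tr}\ulcorner\mathrm{Tr}(\dot x)\to\mathrm{Sent}(\dot x)\urcorner$

Variables range over the appropriate syntactic categories. In particular, VF5–VF7 concern sentences, as internal completeness does in the calculus of [3, §5.1].

$\mathrm{VFM}^-$ keeps only the left-to-right half of VF4. The theory W is VFM with the biconditional inside VF7 weakened to its right-to-left half. VFW is W closed under the rule Tr-Elim: from $\mathrm{Tr}\ulcorner B\urcorner$ infer the sentence $B$. We also put $\mathrm{VFM}^c=\mathrm{VFM}+\mathrm{Tr}\ulcorner\mathrm{MCX}\urcorner$.

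**Definition 2.** The positive operator $\xi(x,X)$ says that $x$ is a sentence of one of these kinds:

- a true arithmetical literal, or $\neg\neg y$ with $y\in X$;
- $y\vee z$ (respectively $y\wedge z$) with one (both) of $y,z$ in $X$;
- $\neg(y\wedge z)$ (respectively $\neg(y\vee z)$) with one (both) of $\neg y,\neg z$ in $X$;
- $\exists v\,y$ (respectively $\forall v\,y$) with some (every) $y(n)$ in $X$;
- $\neg\forall v\,y$ (respectively $\neg\exists v\,y$) with some (every) $\neg y(n)$ in $X$;
- $\mathrm{Tr}(t)$ with $t^\circ\in X$;
- $\neg\mathrm{Tr}(t)$, where $\dot\neg t^\circ\in X$ or $t^\circ$ is not a sentence.

KF is PAT plus $\xi(\mathrm{Tr})=\mathrm{Tr}$. The closure theory CL is PAT plus Cons and $\xi(\mathrm{Tr})\subseteq\mathrm{Tr}$.

**Lemma 1.** *$\mathrm{VFM}^-$ and W contain CL, and KF defines CL.*

*Proof.* The first claim is essentially in [3, §4.2]. By VF2, VF6 and induction, Tr is closed under consequence in PAT. It omits $0=1$ by VF1. If $n$ is not a sentence, PAT proves $\neg\mathrm{Sent}(\bar n)$. Then VF8 gives $\mathrm{Tr}\ulcorner\neg\mathrm{Tr}(\dot n)\urcorner$, and the left-to-right half of VF4 gives $\neg\mathrm{Tr}(n)$. So Cons holds. Closure under $\xi$ follows from these facts together with VF1, VF3, VF5 and the same half of VF4.

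In KF let $\theta=\{x:\mathrm{Tr}(x)\wedge\neg\mathrm{Tr}(\dot\neg x)\}$. Clearly $\mathrm{Cons}[\theta]$. If $x\in\xi(\theta)$, then $\mathrm{Tr}(x)$ by monotonicity. Up to double negations, the clause for $\dot\neg x$ is dual to the clause for $x$, so it fails in Tr. For example, if $y\in\theta$, then $\neg y\notin\mathrm{Tr}$, and hence $\neg(y\vee z)\notin\mathrm{Tr}$. For the last clause we also use that Tr holds only of sentences. Thus $x\in\theta$. ∎

## 3 Defining KF in VFM: the lower bound

**Theorem 1.** *CL defines $\mathrm{KF}+\mathrm{Cons}$. Hence so do $\mathrm{VFM}^-$ and VFM.*

We reason in CL throughout this section.

### 3.1 Determinate classes

We begin with some familiar facts about total formulae (cf. [5, 9]). Obtain $B^+$ from $B$ by pushing negations to the atoms and then replacing each $\neg\mathrm{Tr}(t)$ with $\mathrm{Tr}(\dot\neg t)$.

**Lemma 2.** *For each formula $B$, CL proves $B^+(\vec v)\to\mathrm{Tr}\ulcorner B(\dot{\vec v})\urcorner$.*

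*Proof.* Use induction on $B$, simultaneously for $B$ and $\neg B$. Each step is a clause of $\xi(\mathrm{Tr})\subseteq\mathrm{Tr}$. ∎

A sentence $x$ is *decided* if $\mathrm{Tr}(x)\vee\mathrm{Tr}(\dot\neg x)$. A formula $e$ is *total* if every $e(n)$ is decided. A class is *determinate* if it equals $\{n:\mathrm{Tr}(e(n))\}$ for some total $e$. Quantification over determinate classes is therefore first-order.

**Lemma 3.**

1. *A class arithmetical in finitely many determinate classes is determinate.*
2. *Uniformly in a determinate class $M$, one can define a class $S_M$ of $\mathcal L_{\mathrm{Tr}}$-sentences that satisfies Tarski's clauses, with $\mathrm{Tr}(t)\in S_M$ iff $t^\circ\in M$. It is consistent, deductively closed and contains the axioms of PAT. For each standard sentence $B$, we have $B\in S_M\leftrightarrow B[M]$.*

*Proof.* (1) Write the definition as a formula $B$ in which Tr occurs only in atoms $\mathrm{Tr}(e_i(t))$, with $e_i$ total. Totality and Cons give $B^+\leftrightarrow B$ and $(\neg B)^+\leftrightarrow\neg B$. By Lemma 2, substituting numerals for the parameters of $B$ gives a total formula for the class.

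(2) Let $e$ be a total formula for $M$. For a sentence $\phi$, obtain $\phi^e$ by replacing every $\mathrm{Tr}(t)$ with $\mathrm{Tr}(\bar e(t))$. Formal induction on complexity shows that every $\phi^e$ is decided. Put $S_M=\{\phi:\mathrm{Tr}(\phi^e)\}$. Exactly one of $\phi,\neg\phi$ belongs to $S_M$, so the closure clauses yield Tarski's clauses. The remaining assertions are the usual consequences of those clauses and full induction [10, Ch. 8]. ∎

### 3.2 The fixed-point lemma

**Lemma 4.** *Let $A$ be a positive operator, and let $\Phi(X)$ be any $\mathcal L_{\mathrm{Tr}}$-formula with an extra predicate $X$. Suppose that CL proves:*

*(a) if $X$ is determinate, $X\subseteq A(X)$ and $\Phi(X)$, then $\Phi(A(X))$;*

*(b) $\Phi$ is preserved by unions of definable chains of classes, including the empty chain.*

*Then there is a class $F$ for which CL proves $A(F)=F$ and $\Phi(F)$. Moreover, each element of $F$ lies in a determinate $Z\subseteq F$ with $\Phi(Z)$. The definition of $F$ is uniform in any number parameters.*

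*Proof.* By diagonalization, take a term $s(x,y)$ whose value is the sentence
$$A\bigl(\bar x,\{u:\neg\mathrm{Tr}(s(\bar y,u))\}\bigr).$$
Informally, this says that $x$ is generated no later than $y$. Put
$$P_y=\{u:\mathrm{Tr}(\dot\neg s(y,u))\},\qquad Q_y=\{u:\neg\mathrm{Tr}(s(y,u))\},\qquad R_y=A(P_y).$$
Cons gives $P_y\subseteq Q_y$. Applying Lemma 2 to the displayed sentence and to its negation gives
$$x\in A(P_y)\ \to\ y\notin Q_x,\tag{1}$$
$$x\notin A(Q_y)\ \to\ y\in P_x.\tag{2}$$
If $P_y=Q_y$, every $s(y,u)$ is decided. In that case $P_y$ and $R_y$ are determinate, by Lemma 3.

Call $y$ *regular* if
$$P_y=Q_y,\qquad P_y\cup\{y\}\subseteq R_y,\qquad\Phi(R_y),\qquad\forall u\in P_y\ (R_u\subseteq P_y).$$
Let $F$ consist of the regular $y$ such that every member of $P_y$ is regular. Call a class $Z\subseteq F$ a *segment* if $R_u\subseteq Z$ for every $u\in Z$.

For $y\in F$, the class $P_y$ is a segment. Indeed, each $u\in P_y$ is regular and satisfies $P_u\subseteq R_u\subseteq P_y$, so $u\in F$.

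For every segment $Z$ we have
$$u\notin Z\ \to\ Z\subseteq P_u.\tag{3}$$
For if $w\in Z$, then $u\notin R_w=A(Q_w)$, and (2) gives $w\in P_u$.

The classes $R_u$, for $u\in F$, form a chain. To see this, let $u,v\in F$. If $v\in P_u$, then $R_v\subseteq P_u\subseteq R_u$. Otherwise (3) gives $P_u\subseteq P_v$, and so $R_u\subseteq R_v$.

Every segment $Z$ equals $\bigcup_{u\in Z}R_u$. For $u\in Z$ we have $P_u\subseteq Z$, and hence $R_u\subseteq A(Z)$. Together with (b), this yields
$$Z\subseteq A(Z)\quad\text{and}\quad\Phi(Z).\tag{4}$$

We claim that $A(Z)\subseteq F$ for every segment $Z$. It suffices to consider $x\in A(Z)\setminus Z$. For any $u\notin Z$, (3) gives $x\in A(P_u)$, so $u\notin Q_x$ by (1). Applying (3) also to $x$, we get
$$Q_x\subseteq Z\subseteq P_x\subseteq Q_x.$$
Thus $Z=P_x=Q_x$ is determinate, and $R_x=A(Z)$. By (4) and (a), $x$ is regular. Since $P_x=Z\subseteq F$, it follows that $x\in F$, as claimed.

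Taking $Z=P_y$ in the claim gives $R_y\subseteq F$ for all $y\in F$. So $F$ is itself a segment. The claim and (4) now give $A(F)=F$ and $\Phi(F)$. Finally, each $y\in F$ lies in the determinate class $R_y$, which satisfies $\Phi$. ∎

The proof uses no well-foundedness of the stages. Conditions (a) and (b) take the place of transfinite induction.

*Proof of Theorem 1.* Apply Lemma 4 with $A=\xi$ and $\Phi(X)=\mathrm{Cons}[X]$. Condition (b) is immediate.

For (a), assume $X\subseteq\xi(X)$ and $\mathrm{Cons}[X]$, and suppose that $x,\dot\neg x\in\xi(X)$. If $x$ is not a negation, the two clauses produce a contradictory pair in $X$, a non-sentence in $X$, or an equation both true and false. All are impossible. If $x=\dot\neg y$, then $y\in X\subseteq\xi(X)$, so by the first case $y=\dot\neg z$ for some $z$. But $x\in\xi(X)$ then gives $z\in X$, contradicting $\mathrm{Cons}[X]$.

The resulting class satisfies $\mathrm{KF}+\mathrm{Cons}$. The second assertion follows from Lemma 1. ∎

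## 4 Defining VFM in KF: the upper bound

**Theorem 2.** *CL defines $\mathrm{VFM}^c$. Hence KF defines VFM.*

We apply Lemma 4 to an operator of provability. The property $\Phi$ will express supervaluational soundness with respect to determinate extensions.

**Definition 3.** Let $\Psi$ be Cons, Max or MCX. Then $A_\Psi(X)$ is the class of sentences that follow in first-order logic from:

- the axioms of PAT, the true arithmetical literals, and $\Psi$;
- the sentences in $X$;
- the sentences $\forall v\,\phi$ all of whose numerical instances are in $X$;
- the sentences $\mathrm{Tr}(\bar n)$ with $n\in X$.

This is a positive operator. We say that $X$ *admits deletion* if $\mathrm{Tr}(\bar n)\in X$ implies $n\in X$ and, for sentences $n$, $\neg\mathrm{Tr}(\bar n)\in X$ implies $\dot\neg n\in X$.

**Lemma 5.**

1. *(In CL.) If $M$ is determinate, $\Psi[M]$ holds, and $X\subseteq M\cap S_M$, then $A_\Psi(X)\subseteq S_M$.*
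2. *(In PAT.) Suppose that $A_\Psi(X)\subseteq X$, that $X$ omits $0=1$, and that $X$ admits deletion. Then $X$ satisfies W, VFM or $\mathrm{VFM}^c$, according as $\Psi$ is Cons, Max or MCX.*

*Proof.* (1) By Lemma 3, $S_M$ contains all the listed premises and is deductively closed.

(2) VF1 holds because $X$ contains the true literals, is deductively closed, and omits $0=1$. Closure under $A_\Psi$ gives VF2, VF3, VF6 and half of VF4. The sentences quoted in VF8 and in the relevant form of VF7 follow from $\Psi$ in PAT. If $\dot\neg n\in X$, then $\mathrm{Tr}(\dot\neg\bar n)\in X$, and so $\neg\mathrm{Tr}(\bar n)\in X$ because $\mathrm{Cons}\in X$. This is half of VF5. Deletion supplies the two remaining halves. ∎

By diagonalization, fix a primitive recursive sequence of distinct truth-tellers $\tau_n=\mathrm{Tr}(t_n)$, where $t_n^\circ=\tau_n$. We keep track of them for use in Section 5.

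**Proposition 1.** *Let $E\subseteq\{\tau_n:n\in\mathbb N\}$ be an arithmetical class. Uniformly in its parameters, CL defines a class $F_E$ that satisfies $\mathrm{VFM}^c$ and contains exactly those $\tau_n$ that are in $E$.*

*Proof.* Let $E^\pm=E\cup\{\neg\tau_n:\tau_n\notin E\}$, and let $A(X)$ be the deductive closure of $A_{\mathrm{MCX}}(X)\cup E$. Call $M$ an *extension of $X$* if it is determinate, satisfies MCX, and contains $X\cup E$. Let $\Phi(X)$ say that

- $X\cup E^\pm$ is a consistent class of sentences, and
- $X\subseteq S_M$ for every extension $M$ of $X$.

Note that $\tau_n\in S_M$ iff $\tau_n\in M$.

We check (a). Let $X\subseteq A(X)$ be determinate, with $\Phi(X)$. For each extension $M$ of $X$, we have $E\subseteq S_M$, and so $A(X)\subseteq S_M$ by Lemma 5(1). Every extension of $A(X)$ is an extension of $X$, so the second clause holds for $A(X)$. Next take $M=\mathrm{Lind}(X\cup E^\pm)$, which is determinate by Lemma 3. Then $A(X)\cup E^\pm\subseteq S_M$, which gives the first clause.

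For (b), the second clause passes to arbitrary unions. The first passes to unions of nonempty chains because proofs are finite. It holds for the empty class because $E^\pm\subseteq S_E$.

Let $F_E$ be the fixed point given by Lemma 4. It is closed under $A_{\mathrm{MCX}}$, contains $E$, and is consistent with $E^\pm$. By Lemma 5(2), only deletion remains to be checked.

Suppose $\mathrm{Tr}(\bar n)\in F_E$ but $n\notin F_E$. Choose a determinate $Z\subseteq F_E$ with $\Phi(Z)$ and $\mathrm{Tr}(\bar n)\in Z$. If $n$ is a sentence, then $Z\cup E\cup\{\dot\neg n\}$ is consistent, since $F_E$ is deductively closed. Let $M$ be its Lindenbaum completion. If $n$ is not a sentence, let $M=\mathrm{Lind}(Z\cup E)$. In both cases $M$ is an extension of $Z$ that omits $n$, contradicting $Z\subseteq S_M$.

Similarly, suppose that $n$ is a sentence and $\neg\mathrm{Tr}(\bar n)$ lies in such a $Z$, but $\dot\neg n\notin F_E$. Then $M=\mathrm{Lind}(Z\cup E\cup\{n\})$ contradicts $Z\subseteq S_M$. ∎

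*Proof of Theorem 2.* Take $E=\varnothing$, and use Lemma 1 for the second assertion. ∎

**Corollary 1.** *$\mathrm{VFM}^-$, VFM, $\mathrm{VFM}^c$ and KF have the same arithmetical theorems. Proofs of such theorems can be translated between them in polynomial time, and the same models of PA expand to models of each.*

*Proof.* Each translation substitutes a fixed formula for Tr, and each theory has only finitely many axioms besides induction. ∎

## 5 Synonymy

Let $\mathcal T$ consist of KF, $\mathrm{KF}+\mathrm{Cons}$, W, $\mathrm{VFM}^-$, VFM and $\mathrm{VFM}^c$. Each $S\in\mathcal T$ is PAT plus one sentence. We write $S[X]$ for that sentence with $X$ in place of Tr.

**Theorem 3.** *Any two theories in $\mathcal T$ are synonymous.*

We first make the definitions injective. We then apply a Cantor–Schröder–Bernstein argument, a device used for synonymy by Friedman and Visser [8].

A *decoder* is an operation $\delta$ on classes for which there are primitive recursive $b,c$ with, provably, $\delta(X){\restriction}n=c(n,X{\restriction}b(n))$. Here $X{\restriction}n$ codes the first $n$ values of the characteristic function of $X$.

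**Lemma 6.** *Let $Y$ be a new predicate, allowed in induction. For each $U\in\mathcal T$ there are a class $G(Y)$ and a decoder $\delta_U$ such that CL proves $U[G(Y)]$ and $\delta_U(G(Y))=Y$.*

*Proof.* It suffices to treat $\mathrm{VFM}^c$ and $\mathrm{KF}+\mathrm{Cons}$.

For $\mathrm{VFM}^c$, let $F^k$ be the class of Proposition 1 for $E=\{\tau_n:n\ne k\}$, and put
$$G(Y)=F^0\cap\bigcap_{n\notin Y}F^{n+1}.$$
Every truth axiom of $\mathrm{VFM}^c$ is preserved under nonempty intersections. Also $n\in Y$ iff $\tau_{n+1}\in G(Y)$, which gives the decoder.

For $\mathrm{KF}+\mathrm{Cons}$, identify each number with its infinite sequence of binary digits, least significant first. Let $\sqsubseteq$ be the lexicographic order on binary sequences. For a class $X$ of pairs with sections $X_q$, define
$$A(X)_q=\xi(X_q)\cup\{\tau_p:p\sqsubseteq q\}.$$
Let $\Phi(X)$ say that the sections increase along $\sqsubseteq$, that each satisfies Cons and contains no $\neg\tau_p$, and that $\tau_p\in X_q$ implies $p\sqsubseteq q$.

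Each of $\tau_p,\neg\tau_p$ belongs to $\xi(X_q)$ iff it belongs to $X_q$. In particular, $X\subseteq A(X)$ implies $X_q\subseteq\xi(X_q)$. So (a) follows as in Theorem 1, and (b) is immediate. Lemma 4 yields an increasing family of classes $K_q$, each satisfying $\mathrm{KF}+\mathrm{Cons}$, with $\tau_p\in K_q$ iff $p\sqsubseteq q$.

For any class $C$, define a binary sequence $d(C)$ by recursion: $d(C)(n)=1$ iff the number with digits $d(C)(0),\dots,d(C)(n-1),1,0,0,\dots$ is in $C$. By induction, $d(\{q:q\sqsubseteq r\})=r$ for every definable sequence $r$.

Put $C_x=\{q:x\notin K_q\}$, and define $r$ by
$$r(2n)=1\leftrightarrow n\in Y,\qquad r(2x+1)=1-d(C_x)(2x+1).$$
Then $C=\{q:q\sqsubseteq r\}$ differs from every $C_x$. Consequently
$$G(Y):=\bigcup_{q\in C}K_q=\bigcap_{q\notin C}K_q,$$
since an element $x$ of the intersection outside the union would have $C_x=C$.

As the union of a chain of fixed points satisfying Cons, $G(Y)$ satisfies Cons and $G(Y)\subseteq\xi(G(Y))$. As an intersection of fixed points, it satisfies $\xi(G(Y))\subseteq G(Y)$. Finally, $\{p:\tau_p\in G(Y)\}=C$, so we can take
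$$\delta_U(X)=\{n:d(\{p:\tau_p\in X\})(2n)=1\}.\qquad∎$$

*Proof of Theorem 3.* Let $S,U\in\mathcal T$. Both define CL. Apply Lemma 6 with $Y$ read as the original truth predicate. This gives arithmetical operations $f,g$ such that PAT proves, for any class $X$,
$$S[X]\to U[f(X)]\wedge\delta_U(f(X))=X,\qquad U[X]\to S[g(X)]\wedge\delta_S(g(X))=X.$$

Given $S[X]$, put $X_0=X$, $X_1=\delta_S(X_0)$, $X_2=\delta_U(X_1)$, and so on alternately. The relation $n\in X_i$ is expressed by a single formula. It asserts the existence of a finite computation that applies the decoders $i$ times to a sufficiently long initial segment of $X$. Induction proves the recursion equations.

For even $i$, say that *link $i$ holds* if $U[X_{i+1}]$ and $g(X_{i+1})=X_i$. For odd $i$, require $S[X_{i+1}]$ and $f(X_{i+1})=X_i$. The *depth* of $X$ is the least $i$ whose link fails, or $\infty$ if there is none. Define depth symmetrically for classes satisfying $U$.

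Both $f$ and $g$ raise finite depth by one and preserve depth $\infty$. A class of positive depth is the image, under $g$ or $f$ as appropriate, of its own decoding. Define
$$h(X)=\begin{cases}\delta_S(X)&\text{if the depth is finite and odd,}\\ f(X)&\text{otherwise,}\end{cases}\qquad h'(Y)=\begin{cases}g(Y)&\text{if the depth is finite and even,}\\ \delta_U(Y)&\text{otherwise.}\end{cases}$$
The operations $\delta_S$ and $g$ are mutually inverse between $S$-classes of odd depth and $U$-classes of even depth. The operations $f$ and $\delta_U$ are mutually inverse between the remaining classes. Hence $h(\mathrm{Tr})$ and $h'(\mathrm{Tr})$ witness synonymy. ∎

These translations send instances of transfinite induction to instances of the same length. So Theorem 3 remains true when $\mathrm{TI}({<}\alpha)$ is added to both theories.

## 6 The theory VFW

**Theorem 4.** *VFW has exactly the theorems of $\mathrm W+\mathrm{TI}({<}\varphi_20)$. Hence it is synonymous with $\mathrm{KF}+\mathrm{TI}({<}\varphi_20)$.*

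Write $U=\mathrm W+\mathrm{TI}({<}\varphi_20)$. By Leigh and Rathjen [12, Theorem 2.41], as applied in [3, §6], VFW proves $\mathrm{TI}({<}\varphi_20)$ for all $\mathcal L_{\mathrm{Tr}}$-formulae. It remains to show that $U$ is closed under Tr-Elim. As in those papers, we read truth as derivability with an ordinal bound.

**Lemma 7.** *Fix $\beta<\varphi_20$ and a positive operator $A$, possibly with determinate class parameters. Then $U$ proves that there is a determinate class $H$ with $H_\gamma=A(\bigcup_{\eta<\gamma}H_\eta)$ for all $\gamma\le\beta$.*

*Proof.* Express the class parameters by total formulae. Take a term $p(\gamma,x)$ whose value is the sentence $A(\bar x,\{u:\exists\eta<\bar\gamma\ \mathrm{Tr}(p(\eta,u))\})$. Suppose all $p(\eta,u)$ with $\eta<\gamma$ are decided. By Lemma 2 and Cons, $p(\gamma,x)$ is then decided, and it belongs to Tr exactly when it holds. Apply transfinite induction, and put $H=\{(\gamma,x):\gamma\le\beta\wedge\mathrm{Tr}(p(\gamma,x))\}$. This class is determinate by Lemma 2. ∎

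Let $\vdash_E^\alpha\Gamma$ mean that the sequent $\Gamma$ is derivable with height at most $\alpha$ in the cut-free Tait calculus with the $\omega$-rule. The axioms are the sequents containing a true arithmetical literal, a pair $\mathrm{Tr}(s),\neg\mathrm{Tr}(t)$ with $s^\circ=t^\circ$, or an atom $\mathrm{Tr}(t)$ with $t^\circ\in E$. We use the standard embedding and cut-elimination theorems [15] in the following form.

**Fact 1.** *Weakening and inversion preserve heights. If $\varepsilon$ is an epsilon number, the sequents derivable with height below $\varepsilon$ are closed under cut. They include the axioms of PAT and the instances of $\mathrm{TI}({<}\varepsilon)$.*

The axioms from $E$ do not affect the proofs: a cut on $\mathrm{Tr}(t)$ is removed by induction on the derivation containing $\neg\mathrm{Tr}(t)$. For determinate $E$, Lemma 7 defines derivability, also with bounded cut rank, up to any fixed height below $\varphi_20$. The proofs of Fact 1 use only ordinary induction and induction on heights, so they are available in $U$ in that range.

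*Proof of Theorem 4.* Suppose $U\vdash\mathrm{Tr}\ulcorner B\urcorner$. Put
$$C(X)=A_{\mathrm{Cons}}(X)\cup\{n:\mathrm{Tr}(\bar n)\in X\}\cup\{\dot\neg n:\mathrm{Sent}(n)\wedge\neg\mathrm{Tr}(\bar n)\in X\},$$
and let Cl be $\forall x(C(x,\mathrm{Tr})\to\mathrm{Tr}(x))$. By Lemma 5(2), $\mathrm{PAT}+\mathrm{TI}({<}\varphi_20)$ proves the disjunction of
$$\neg\mathrm{Cl},\quad\mathrm{Tr}\ulcorner B\urcorner,\quad\mathrm{Tr}\ulcorner0=1\urcorner.\tag{5}$$
Fix an epsilon number $\beta<\varphi_20$ above the lengths of the inductions in this proof. We now reason in $U$. By Fact 1, (5) is derivable with $E=\varnothing$ and height below $\beta$.

*The hierarchy.* Let $(H_\gamma)_{\gamma\le\beta}$ be given by Lemma 7 for $A_{\mathrm{Cons}}$. Axioms VF3, VF8 and the weakened VF7 give $\mathrm{Tr}\ulcorner\mathrm{Cons}\urcorner$, so Tr is closed under $A_{\mathrm{Cons}}$. By induction, $H_\gamma\subseteq\mathrm{Tr}$. Thus the $H_\gamma$ are increasing, consistent and deductively closed.

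If $M\supseteq H_\gamma$ is determinate and $\mathrm{Cons}[M]$, then Lemma 5(1) and induction give $H_\gamma\subseteq S_M$. Apply this with $M=H_\gamma$, and with $M=H_\gamma\cup\{n\}$ for sentences $n$ such that $\dot\neg n\notin H_\gamma$. It follows that $H_\gamma$ admits deletion. Hence $C(H_\gamma)\subseteq H_{\gamma+1}$ for $\gamma<\beta$.

*Boundedness.* We adapt the usual boundedness lemma [15]. Let $\eta,\gamma<\beta$, and suppose $\vdash^\eta_\varnothing\neg\mathrm{Cl},\Sigma,\Delta$. Here $\Sigma$ consists of literals $\neg\mathrm{Tr}(s)$ with $s^\circ\in H_\gamma$, and $\Delta$ consists of Tr-positive sentences no more complex than Cl. We claim that some member of $\Delta$ holds when Tr is read as $H_{\gamma+\omega^\eta}$. This is expressible by a partial truth predicate.

Use induction on $\eta$. Axioms are immediate. Inferences with principal formula in $\Delta$ follow from the induction hypothesis and positivity.

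If $\neg\mathrm{Cl}$ is principal, inversion gives two derivations of some height $\eta'<\eta$. One adds $C(\bar n,\mathrm{Tr})$ to the sequent, and the other adds $\neg\mathrm{Tr}(\bar n)$. By the hypothesis for the first, either we are done or $n\in H_{\gamma'}$, where $\gamma'=\gamma+\omega^{\eta'}+1$. In the latter case, apply the hypothesis to the second derivation with $\gamma'$. This suffices, since $\gamma'+\omega^{\eta'}\le\gamma+\omega^\eta$.

Applying the claim to (5), and using consistency, we obtain $B\in H_\beta$.

*Reflection.* Put $E=H_\beta$. We show by induction on $\gamma\le\beta$ that, for each $\phi\in H_\gamma$, the sequent $\neg\mathrm{Cons},\phi$ is derivable from $E$ with height below $\varepsilon_{\gamma+1}$. Members of earlier stages have height below $\varepsilon_\gamma$, so one application of the $\omega$-rule to them gives height at most $\varepsilon_\gamma$. The required atoms $\mathrm{Tr}(\bar n)$ are axioms. Fact 1 handles the other premises in Definition 3 and first-order consequence.

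Thus $\vdash_E^{\varepsilon_{\beta+1}}\neg\mathrm{Cons},B$, and $\varepsilon_{\beta+1}<\varphi_20$. The calculus is cut-free, and its axioms are true because $E\subseteq\mathrm{Tr}$. Transfinite induction with a partial truth predicate for $\mathcal L_{\mathrm{Tr}}$ now gives $\neg\mathrm{Cons}\vee B$. By Lemma 1, $B$ follows.

So $U$ is closed under Tr-Elim. Synonymy follows from Theorem 3 with $\mathrm{TI}({<}\varphi_20)$ added. ∎

## 7 The schematic extension of VFM

Add a predicate $P$ to the language, to its arithmetized syntax, and to induction. VFM(P) has the additional axioms
$$\mathrm{Tr}\ulcorner P(\dot x)\urcorner\leftrightarrow P(x),\qquad\mathrm{Tr}\ulcorner\neg P(\dot x)\urcorner\leftrightarrow\neg P(x).$$
The definition in [3, §7] displays only the first. The calculus used there has rules for both literals, and we adopt both. KF(P) counts the true $P$-literals among the literals in $\xi$.

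Following Feferman [5], $\mathrm{VFM}^*$ and $\mathrm{KF}^*$ close these theories under the substitution rule: from a Tr-free theorem $A(P)$, infer $A(B/P)$ for any formula $B$.

**Theorem 5.** *$\mathrm{VFM}^*$ and $\mathrm{KF}^*$ are synonymous.*

*Proof.* Count $P$ as part of the arithmetical vocabulary. Sections 2–5 then apply unchanged, because $P$-literals are disquoted just as equations are. We obtain a synonymy between VFM(P) and KF(P) that fixes all Tr-free formulae.

Such a translation, given by $\theta$, fixes the premise $A(P)$ of the substitution rule. It sends the conclusion to $A(B[\theta]/P)$, which follows by the same rule. By induction on derivations, both translations preserve the theorems of the schematic extensions. ∎

## 8 The theory VFM⁺

### 8.1 Presentation

The strength of VF comes from T-Out, the schema $\mathrm{Tr}\ulcorner B\urcorner\to B$. It is sound there because a consistent fixed point is one of its own admissible extensions. An MC fixed point is not maximally consistent, and VFM has no counterpart of T-Out. The definition of the scheme does, however, supply one.

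**Definition 4.** $\mathrm{Out}_\Psi$ is the following schema, for all classes $\theta$ and formulae $B$:
$$\Psi[\theta]\wedge\mathrm{Tr}\subseteq\theta\ \to\ \bigl(\mathrm{Tr}\ulcorner B(\dot{\vec v})\urcorner\to B[\theta](\vec v)\bigr).$$
We put $\mathrm{VFM}^+=\mathrm{VFM}+\mathrm{Out}_{\mathrm{MCX}}$.

Every MC fixed point satisfies VFM [3, §4.1]. On either reading of maximal consistency, it satisfies $\mathrm{Out}_{\mathrm{MCX}}$ by definition. So $\mathrm{VFM}^+$ is sound for MC. It has internal completeness, and it uses no new predicate or rule of inference.

**Theorem 6.** *$\mathrm{VFM}^+$ and $\mathrm{ID}_1$ define each other. The same holds with $\mathrm{VFM}+\mathrm{Out}_{\mathrm{Max}}$ or $\mathrm{VFM}^c+\mathrm{Out}_{\mathrm{MCX}}$ in place of $\mathrm{VFM}^+$.*

### 8.2 Lower bound

The arguments for T-Out in [2, 7] obtain induction for arbitrary formulae by disquoting them. Our schema only evaluates formulae in maximally consistent extensions. We therefore show that these extensions can encode any class.

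**Lemma 8.** *There is a formula $\sigma(i)$ such that, for each class $Y$, $\mathrm{VFM}^+$ proves the consistency of*
$$\mathrm{Tr}\cup\{\sigma(\bar i):i\in Y\}\cup\{\neg\sigma(\bar i):i\notin Y\}.$$

*Proof.* We use a number-valued Liar. By diagonalization, let $\nu(n)$ say: $n$ is the successor of the least $m$ with $\mathrm{Tr}\ulcorner\nu(\dot m)\urcorner$, or there is no such $m$ and $n=0$. PAT proves $\exists!n\,\nu(n)$.

Let $V=\{n:\neg\mathrm{Tr}\ulcorner\neg\nu(\dot n)\urcorner\}$. By deductive closure, $n\in V$ iff $\mathrm{Tr}\cup\{\nu(\bar n)\}$ is consistent. If $V$ were empty, VF3 would put $\forall n\,\neg\nu(n)$ in Tr, contradicting consistency.

Let $n\in V$, and put $\theta=\mathrm{Lind}(\mathrm{Tr}\cup\{\nu(\bar n)\})$. By uniqueness, $\theta$ contains no $\nu(\bar m)$ with $m\ne n$. The diagonal equivalence, with $\theta$ in place of Tr, gives $\nu[\theta](n+1)$. By $\mathrm{Out}_{\mathrm{MCX}}$ for $\neg\nu$, we get $n+1\in V$. Hence $V$ contains all sufficiently large numbers.

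Let $\sigma(i)$ say that the $i$th binary digit of the unique $n$ with $\nu(n)$ is $1$. Given $l$, choose $n\in V$ whose first $l$ digits agree with $Y$. Over PAT, $\nu(\bar n)$ implies all the required sentences $\sigma(\bar i)$ and $\neg\sigma(\bar i)$ with $i<l$. So every finite part of the displayed class is consistent. ∎

Let $\theta_Y$ be the Lindenbaum completion of that class, and let $\psi(i)$ be $\mathrm{Tr}\ulcorner\sigma(\dot i)\urcorner$. Then $\psi[\theta_Y]=Y$. For a positive operator $A$, let $\mathrm{Cl}_A$ be $\forall y(A(y,\psi)\to\psi(y))$, and define
$$I_A(x)\ :\leftrightarrow\ \mathrm{Tr}\ulcorner\mathrm{Cl}_A\to\psi(\dot x)\urcorner.$$

For each $X$-positive arithmetical formula $B(\vec v,X)$, induction on $B$ gives
$$B(\vec v,I_A)\to\mathrm{Tr}\ulcorner\mathrm{Cl}_A\to B(\dot{\vec v},\psi)\urcorner.$$
Arithmetical literals use VF1, universal quantifiers use VF3, and the other cases use deductive closure. Taking $B=A$ and reasoning under Tr, we obtain $A(I_A)\subseteq I_A$.

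Now suppose $A(Y)\subseteq Y$ and $I_A(x)$. Then $\mathrm{Cl}_A[\theta_Y]$ holds, so $\mathrm{Out}_{\mathrm{MCX}}$ gives $\psi[\theta_Y](x)$, that is, $x\in Y$. Thus $\mathrm{VFM}^+$ defines $\mathrm{ID}_1$. So do the other two theories, since they contain $\mathrm{VFM}^+$.

### 8.3 Upper bound

We follow Cantini's interpretation of truth as provability [2]. Let $\Psi$ be Max or MCX. In $\mathrm{ID}_1$, define simultaneously the least fixed point $I$ of $A_\Psi$ and the cut-free derivability relation $\vdash_I$ of Section 6, now without heights. This is possible because $I$ occurs positively in the axioms of the calculus.

$\mathrm{ID}_1$ defines KF, and hence the class $F_\varnothing$ of Proposition 1. That class is consistent and closed under $A_\Psi$. So it contains $I$, and $I$ is consistent.

The relation $\vdash_I$ is closed under cut, by the usual argument (cf. [3, §5.4]). Induction on derivability first gives weakening, substitution of equal terms, and inversion. One then inducts on the complexity of the cut formula. There is a side induction on the premise in which that formula is a false arithmetical literal, a literal $\neg\mathrm{Tr}(t)$, a disjunction or an existential sentence. When it is not principal, reapply the last rule. A false literal is never principal. A principal $\neg\mathrm{Tr}(t)$ is handled by substitution in the other premise. In the last two cases, inversion reduces the cut to cuts of lower complexity.

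The axioms of PAT are derivable, and the calculus has the $\omega$-rule and the axioms $\mathrm{Tr}(\bar n)$ for $n\in I$. Induction on $I$ therefore gives
$$\phi\in I\ \to\ \vdash_I\neg\Psi,\phi.$$

Let $\theta\supseteq I$ satisfy $\Psi$, and fix a formula $B$. Take a partial truth predicate, with Tr read as $\theta$, that covers the complexities of $B$ and $\Psi$. Induction on derivability shows that every derivable sequent within this bound has a true member. Hence $B(\vec{\bar v})\in I$ implies $B[\theta](\vec v)$. This is $\mathrm{Out}_\Psi$ for $I$.

Deletion follows. If $n\notin I$, take a Lindenbaum completion of $I$ that omits $n$; then $\mathrm{Out}_\Psi$ gives $\mathrm{Tr}(\bar n)\notin I$. If $n$ is a sentence with $\dot\neg n\notin I$, a completion containing $n$ gives $\neg\mathrm{Tr}(\bar n)\notin I$. Lemma 5(2) now completes the proof of Theorem 6. ∎

**Remark.** $\mathrm{VFM}^+$ and $\mathrm{ID}_1$ are not synonymous. Consider the least MC fixed point and the least one containing $\tau_0$. They exist and are distinct, since the stages of their constructions remain consistent with $\neg\tau_0$ and $\tau_0$ respectively. Both are $\Pi^1_1$, as least fixed points of monotone $\Pi^1_1$ operators [17].

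In either model, the argument of Section 8.2 applies to every $Y\subseteq\mathbb N$, so each $I_A$ is the actual least fixed point. Each model therefore defines a complete $\Pi^1_1$ set (cf. [6]), and hence defines the other model. A synonymy would turn them into two distinct expansions of $\mathbb N$ to models of $\mathrm{ID}_1$, each definable in the other. The induction schema of $\mathrm{ID}_1$ forces any two such expansions to coincide.

## 9 Concluding remarks

The table collects our results. The ordinals of the last three rows are those computed in [3, 5].

| Ordinal | Supervaluational theory | Counterpart | Relation |
|---|---|---|---|
| $\psi_0(\varepsilon_{\Omega+1})$ | $\mathrm{VFM}^+$ | $\mathrm{ID}_1$ | mutually definable, not synonymous |
| $\Gamma_0$ | $\mathrm{VFM}^*$ | $\mathrm{KF}^*$ | synonymous |
| $\varphi_{\varphi_20}0$ | VFW | $\mathrm{KF}+\mathrm{TI}({<}\varphi_20)$ | synonymous |
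| $\varphi_{\varepsilon_0}0$ | W, $\mathrm{VFM}^-$, VFM, $\mathrm{VFM}^c$ | KF | synonymous |

It was suggested in [3] that internal completeness limits proof-theoretic strength. Our results locate the limitation elsewhere. Removing internal completeness from VFM gives the synonymous theory W. Keeping it, and adding the version of T-Out appropriate to MC, gives the full strength of VF. The gap between VFM and VF is thus due to the absence of a principle of the T-Out kind.

Our upper bound uses induction on formulae containing Tr, in particular to construct the classes $S_M$. This leaves a question about weaker induction.

**Open problem.** Do VFM and KF still define each other when their external induction schemata are restricted to arithmetical formulae?

## References

[1] J. Avigad. On the relationship between $\mathrm{ATR}_0$ and $\widehat{\mathrm{ID}}_{<\omega}$. *Journal of Symbolic Logic* 61, 1996.

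[2] A. Cantini. A theory of formal truth arithmetically equivalent to $\mathrm{ID}_1$. *Journal of Symbolic Logic* 55, 1990.

[3] P. Dopico and D. Hayashi. Axiomatic theories of supervaluational truth: completing the picture. arXiv:2410.12471, 2024.

[4] P. Dopico, C. Nicolai and J. Stern. Supervaluation-style truth revisited. arXiv:2510.01883, 2025.

[5] S. Feferman. Reflecting on incompleteness. *Journal of Symbolic Logic* 56, 1991.

[6] M. Fischer, V. Halbach, J. Kriener and J. Stern. Axiomatizing semantic theories of truth? *Review of Symbolic Logic* 8, 2015.

[7] H. Friedman and M. Sheard. An axiomatic approach to self-referential truth. *Annals of Pure and Applied Logic* 33, 1987.

[8] H. Friedman and A. Visser. When bi-interpretability implies synonymy. *Logic Group Preprint Series* 320, Utrecht, 2014.

[9] K. Fujimoto. Relative truth definability of axiomatic truth theories. *Bulletin of Symbolic Logic* 16, 2010.

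[10] V. Halbach. *Axiomatic Theories of Truth*. Revised edition, Cambridge University Press, 2014.

[11] S. Kripke. Outline of a theory of truth. *Journal of Philosophy* 72, 1975.

[12] G. E. Leigh and M. Rathjen. An ordinal analysis for theories of self-referential truth. *Archive for Mathematical Logic* 49, 2010.

[13] Y. N. Moschovakis. *Elementary Induction on Abstract Structures*. North-Holland, 1974.

[14] C. Nicolai. Equivalences for truth predicates. *Review of Symbolic Logic* 10, 2017.

[15] W. Pohlers. *Proof Theory: The First Step into Impredicativity*. Springer, 2009.

[16] K. Sato. Full and hat inductive definitions are equivalent in NBG. *Archive for Mathematical Logic* 54, 2015.

[17] C. Spector. Inductively defined sets of natural numbers. In *Infinitistic Methods*, Pergamon, 1961.
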